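\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\FD}{\mathcal{F}(\Delta)}
\newcommand{\FDo}{\mathcal{F}(\Delta^{\circ})}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}

\title[Flags and the Ringel dual of the ADR algebra]{Flags and the Ringel dual of the Auslander--Dlab--Ringel algebra}
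\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16S50, 16W70. Secondary 16G10.}
\keywords{Quasihereditary algebra, Ringel dual, ADR algebra, filtered module}

\begin{abstract}
Let $A$ be an Artin algebra whose indecomposable projective and injective modules are rigid and have the same Loewy length. Conde and Erdmann proved that the Ringel dual of the ADR algebra $R_A$ is $(R_{A\op})\op$. We give a short proof. The $\Delta$-filtered $R_A$-modules are the $A$-modules equipped with a flag with semisimple layers, and the theorem follows because the dual of such a flag is again one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The quasihereditary algebras of Cline, Parshall and Scott (\cite{CPS}) came from Lie theory, but every Artin algebra $A$ gives rise to one. If $J$ is the radical of $A$ and $L$ its Loewy length, take the opposite of the endomorphism algebra of $A/J\oplus A/J^2\oplus\dots\oplus A/J^L$. The construction is due to Auslander (\cite{Aus}), and its quasiheredity to Dlab and Ringel (\cite{DR}). The basic algebra $R_A$ obtained from it is known as the ADR algebra of $A$.

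Each quasihereditary algebra $B$ has a Ringel dual $\mathcal{R}(B)$, defined through the endomorphisms of its characteristic tilting module (\cite{Ri}). The purpose of this note is to give a simpler proof of the following description of $\mathcal{R}(R_A)$, which is the main theorem of \cite{CE}. A module is called \emph{rigid} when its radical and socle series agree.

\begin{thmA}[Conde--Erdmann]
Let $A$ be an Artin algebra of Loewy length $L$. If every indecomposable projective and every indecomposable injective $A$-module is rigid of Loewy length $L$, then
\[
\mathcal{R}(R_A)\cong (R_{A\op})\op .
\]
\end{thmA}

Two earlier proofs are known to us. Conde and Erdmann determine the $\Delta$-semisimple filtrations of the tilting modules. They then use these to embed $(R_{A\op})\op$ in $\mathcal{R}(R_A)$, and compare lengths. A shorter proof was found by Coulembier (\cite{Cou}), as a case of a more general theorem which describes the Ringel dual of any ADR algebra over a field. He writes $R_A$ as a matrix algebra, constructs an explicit bimodule and proves a double centraliser property for it. He then checks that the bimodule is $\Delta$-filtered, that $\Ext^1(\Delta,-)$ vanishes on it, and that every indecomposable tilting module is a summand of it.

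Both proofs thus find the tilting module and calculate its endomorphisms. We do neither, and instead identify the category $\FD$ of $\Delta$-filtered modules. By a \emph{flag} we mean a chain of $A$-modules $0=M_0\subseteq M_1\subseteq\dots\subseteq M_L$ with semisimple layers.

\begin{thmB}
If every indecomposable projective $A$-module is rigid of Loewy length $L$, then the category of $\Delta$-filtered $R_A$-modules is equivalent, as an exact category, to the category of flags over $A$.
\end{thmB}

This is checked directly from the multiplication in $R_A$. The two hypotheses of Theorem~A say that Theorem~B applies to $A$ and to $A\op$. Since the dual of a flag over $A$ is a flag over $A\op$, we get an exact duality between the $\Delta$-filtered modules over $R_A$ and those over $R_{A\op}$. Such a duality must take the tilting modules to the projective modules, and this gives Theorem~A. The only substantial result we quote is Ringel's description of the tilting modules over an arbitrary quasihereditary algebra.

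The ingredients have precedents. The matrix description of $R_A$ in Lemma~\ref{lem:hom} is a case of \cite[\S3.2]{Cou}, and it is the one step we share with that proof. For $A=k[x]/(x^L)$, the interpretation of $\Delta$-filtered modules as flags goes back to Hille and R\"ohrle (\cite{HR}, see also \cite{BHRR}). Eir\'iksson and Sauter (\cite{ES}) extended it to their nilpotent quiver algebras. These include ADR algebras of truncated path algebras, as shown by Kalck and Karmazyn (\cite{KK}), who also prove a Ringel duality formula for certain monomial algebras. Our test for membership of $\FD$ is close to Conde's socle criterion (\cite[\S5]{Co}). Finding a Ringel dual by means of an exact duality on $\FD$ is Soergel's method for category $\mathcal{O}$ (\cite{So}), and the role of the exact category $\FD$ is studied systematically in \cite{BB}. Our contribution is to combine these ideas into a proof of Theorem~A.

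Section~\ref{sec:background} fixes notation and recalls Ringel's theorem. Section~\ref{sec:A} contains the whole proof of Theorems~B and~A. In Section~\ref{sec:tilting} we read off the tilting modules and see that the isomorphism respects the quasihereditary structures.

\section{Background}\label{sec:background}

All algebras are Artin algebras over a commutative artinian ring, all modules are finitely generated left modules, and $D$ is the standard duality.

\subsection{Quasihereditary algebras}

Let the simple modules $L_\lambda$ of an algebra $B$ be indexed by a poset $(\Phi,\sqsubseteq)$, and let $P_\lambda$ be the projective cover of $L_\lambda$. The \emph{standard module} $\Delta(\lambda)$ is the maximal quotient of $P_\lambda$ having only composition factors $L_\mu$ with $\mu\sqsubseteq\lambda$. The modules filtered by standard modules form an extension closed category $\FD$. The algebra is \emph{quasihereditary} if, for every $\lambda$, we have $[\Delta(\lambda):L_\lambda]=1$ and the kernel of $P_\lambda\to\Delta(\lambda)$ is filtered by modules $\Delta(\mu)$ with $\mu\sqsupset\lambda$.

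\subsubsection{Ringel duality}
Say that $X\in\FD$ is \emph{relatively injective} if every short exact sequence $0\to X\to Y\to Z\to 0$ with terms in $\FD$ splits. Equivalently, $\Ext^1_B(Z,X)=0$ for all $Z\in\FD$. \emph{Relatively projective} modules are defined dually.

\begin{thm}[{\cite[\S\S4--5]{Ri}}]\label{thm:ringel}
Let $B$ be quasihereditary. The relatively injective modules in $\FD$ are exactly the modules in $\add T$, where $T=\bigoplus_{\lambda\in\Phi}T(\lambda)$ is the basic characteristic tilting module. The summand $T(\lambda)$ is the unique indecomposable module in $\add T$ which contains $\Delta(\lambda)$ with quotient filtered by modules $\Delta(\mu)$, $\mu\sqsubset\lambda$.
\end{thm}

The \emph{Ringel dual} of $B$ is $\mathcal{R}(B)=\End_B(T)\op$, with the order opposite to $\sqsubseteq$.

\subsection{The ADR algebra}

Let $A$ have radical $J$ and Loewy length $L$. We put $J^m=A$ for $m\le 0$, so that $J^mJ^{m'}\subseteq J^{m+m'}$ for all integers $m,m'$. Let $L_1,\dots,L_n$ be the simple $A$-modules, with projective covers $P_i$ and injective hulls $Q_i$, and let $l_i$ be the Loewy length of $P_i$. The ADR algebra is the basic algebra
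\[
R_A=\End_A(G_A)\op,\qquad G_A=\bigoplus_{i=1}^n\bigoplus_{j=1}^{l_i}P_i/J^jP_i .
\]
We write $L_{i,j}$ for the top of the projective module $P_{i,j}=\Hom_A(G_A,P_i/J^jP_i)$, and order the labels by
\[
(k,l)\lhd(i,j)\iff l>j .
\]
With this order $R_A$ is quasihereditary (\cite{DR}, \cite[\S4]{Co}). In the case we need, this is also a by-product of our argument; see Remark~\ref{rem:proj}.

The module $DG_{A\op}$ is the direct sum of the distinct nonzero modules $\Soc_jQ_i$. Hence $(R_{A\op})\op\cong\End_A(DG_{A\op})\op$, which is the algebra called $S_A$ in \cite{CE}.

Theorems A and B depend only on the Morita class of $A$. We therefore assume that $A$ is basic, and write $P_i=A\varepsilon_i$ for orthogonal idempotents $\varepsilon_i$ with sum $1$.

\section{Theorem A}\label{sec:A}

\subsection{Motivation: flags and their duals}

The definition of $R_A$ is not symmetric under $D$, which turns radical quotients into socle submodules. The following notion is symmetric.

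\begin{defi}
A \emph{flag} over $A$ is an $A$-module $M$ together with submodules
\[
0=M_0\subseteq M_1\subseteq\dots\subseteq M_L=M
\]
such that $JM_r\subseteq M_{r-1}$ for $1\le r\le L$. Flags form a category $\Fl(A)$, whose morphisms are the $A$-linear maps $f\colon M\to N$ with $f(M_r)\subseteq N_r$ for all $r$. A sequence of flags $0\to M'\to M\to M''\to 0$ is \emph{exact} if $0\to M'_r\to M_r\to M''_r\to 0$ is exact for every $r$.
\end{defi}

For a semisimple module $S$ and $1\le j\le L$, let $S\langle j\rangle$ be the flag whose $r$th term is $0$ for $r<j$ and $S$ for $r\ge j$.

\begin{lem}\label{lem:dual}
Setting $(DM)_r=D(M/M_{L-r})\subseteq DM$ defines a duality between $\Fl(A)$ and $\Fl(A\op)$, which preserves exact sequences in both directions.
\end{lem}

\begin{proof}
The layer $(DM)_r/(DM)_{r-1}\cong D(M_{L-r+1}/M_{L-r})$ is semisimple, so $DM$ is a flag. As $(DM)_r$ is the annihilator of $M_{L-r}$, the dual of a morphism of flags is a morphism of flags, and the natural isomorphism $M\to DDM$ carries $M_r$ onto $(DDM)_r$. For an exact sequence of flags, the snake lemma shows that every sequence $0\to M'/M'_r\to M/M_r\to M''/M''_r\to 0$ is exact, and $D$ preserves this exactness.
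\end{proof}

\subsection{Towards the proof of Theorem A}

In this subsection we prove Theorem~B. We assume that every $P_i$ is rigid of Loewy length $L$, and write $R=R_A$. Then $G_A=\bigoplus_{r=1}^LA/J^r$. Moreover $\Soc_mA=J^{L-m}$, that is,
\begin{equation}\label{eq:rigid}
J^ma=0\iff a\in J^{L-m}\qquad(a\in A,\ 0\le m\le L).
\end{equation}
Rigidity is used only in the next lemma.

\begin{lem}\label{lem:hom}
For $1\le r,s\le L$, the homomorphisms $A/J^r\to A/J^s$ are the right multiplications by the elements of $J^{s-r}$.
\end{lem}

\begin{proof}
The homomorphisms are the right multiplications by those $a\in A$ with $J^ra\subseteq J^s$. Every $a\in J^{s-r}$ has this property, which settles the case $r\ge s$. If $r<s$ and $J^ra\subseteq J^s$, then $J^{L-s+r}a\subseteq J^L=0$, and \eqref{eq:rigid} gives $a\in J^{s-r}$.
\end{proof}

For $a\in J^{s-r}$, let $a_{rs}\in R$ be right multiplication by $a$ from $A/J^r$ to $A/J^s$. The $e_r=1_{rr}$ are orthogonal idempotents with sum $1$, and
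\[
e_rRe_s=\{a_{rs}: a\in J^{s-r}\},\qquad a_{rs}b_{st}=(ab)_{rt},\qquad a_{rs}=0\iff a\in J^s .
\]
We have $P_{i,j}=R\,(\varepsilon_i)_{jj}$. Thus $L_{i,j}$ is a composition factor of an $R$-module $X$ if and only if $(\varepsilon_i)_{jj}X\ne0$.

A flag $M$ satisfies $J^{s-r}M_s\subseteq M_r$ and $J^sM_s=0$. Consequently
\[
FM=M_1\oplus\dots\oplus M_L
\]
is an $R$-module, on which $a_{rs}$ maps the summand $M_s$ to the summand $M_r$ by $m\mapsto am$ and kills the other summands. This defines a faithful functor $F$ from flags to $R$-modules. By definition, a sequence of flags is exact if and only if its image under $F$ is exact.

The element $p_r=1_{Lr}$ acts on $FM$ as the inclusion $M_r\to M_L$. So $FM$ lies in the category $\mathcal{X}$ of all $R$-modules $X$ such that $p_r\colon e_rX\to e_LX$ is injective for every $r$. Here is the precise form of Theorem~B.

\begin{thmB}
Suppose that every $P_i$ is rigid of Loewy length $L$. Then $\FD=\mathcal{X}$, the functor $F\colon\Fl(A)\to\FD$ is an equivalence, and $F(L_i\langle j\rangle)\cong\Delta(i,j)$.
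\end{thmB}

\begin{proof}
\emph{Step 1: $F$ is an equivalence onto $\mathcal{X}$.} An $R$-linear map $g\colon FM\to FN$ commutes with the $e_r$, so it consists of maps $g_r\colon M_r\to N_r$. It commutes with the $a_{LL}$, so $g_L$ is $A$-linear. It commutes with the $p_r$, so $g_r$ is the restriction of $g_L$. Hence $g=F(g_L)$, and $F$ is full.

Let $X\in\mathcal{X}$. Make $M=e_LX$ an $A$-module through $a\mapsto a_{LL}$, and use $p_r$ to identify $e_rX$ with its image $M_r$ in $M$. For $a\in J^{s-r}$ we have
\[
p_r\,a_{rs}=a_{Ls}=a_{LL}\,p_s ,
\]
so under these identifications $a_{rs}$ acts as multiplication by $a$. In particular $J^{s-r}M_s\subseteq M_r$. For $s=r$, $r-1$, $r+1$ this says that the $M_r$ are submodules, that they increase, and that $JM_{r+1}\subseteq M_r$. Also $JM_1=0$, because $a_{L1}=0$ for $a\in J$. Thus $M$ is a flag and $X\cong FM$.

\smallskip
\emph{Step 2: the module $\Theta=F(L_i\langle j\rangle)$ is $\Delta(i,j)$.} If $(\varepsilon_k)_{ll}\Theta\neq0$, then $k=i$ and $l\ge j$. So all composition factors of $\Theta$ have labels $\unlhd(i,j)$.

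Write $L_i=A\varepsilon_i/J\varepsilon_i$, and let $\pi\colon P_{i,j}\to\Theta$ send $(\varepsilon_i)_{jj}$ to the class of $\varepsilon_i$ in $e_j\Theta=L_i$. For $r\ge j$, the group $e_rP_{i,j}$ consists of the $a_{rj}$ with $a\in A\varepsilon_i$, and $\pi(a_{rj})$ is the class of $a$ in $e_r\Theta=L_i$. So $\pi$ is surjective, and $e_r\Ker\pi$ consists of the $a_{rj}$ with $a\in J\varepsilon_i$. Such an element is zero if $j=1$, and equals $1_{r,j-1}\,a_{j-1,j}$ otherwise. Hence $\Ker\pi$ is generated by the $e_rP_{i,j}$ with $r<j$.

A quotient of $P_{i,j}$ whose composition factors have labels $\unlhd(i,j)$ is killed by all $e_r$ with $r<j$. It is therefore a quotient of $\Theta$, and so $\Theta\cong\Delta(i,j)$.

\smallskip
\emph{Step 3: $\mathcal{X}=\FD$.} The category $\mathcal{X}$ contains the standard modules by Step~2, and it is closed under extensions by the snake lemma. Hence $\FD\subseteq\mathcal{X}$. Conversely, for a flag $M$ let $M^{(j)}$ be the flag with terms $M^{(j)}_r=M_{\min(r,j)}$. Then $M^{(0)}=0$, $M^{(L)}=M$, and there are exact sequences of flags
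\begin{equation}\label{eq:layers}
0\longrightarrow M^{(j-1)}\longrightarrow M^{(j)}\longrightarrow (M_j/M_{j-1})\langle j\rangle\longrightarrow 0\qquad(1\le j\le L).
\end{equation}
By Step~2, $F$ takes the last term to a direct sum of standard modules. So $FM\in\FD$, and Step~1 gives $\mathcal{X}\subseteq\FD$.
\end{proof}

\begin{rem}\label{rem:proj}
The map $a_{rj}\mapsto a+J^jP_i$ identifies $P_{i,j}$ with $FM$, where $M$ is the flag with terms $M_r=J^{j-r}P_i/J^jP_i$. Its $j$th layer is $L_i$ and its later layers vanish. So \eqref{eq:layers} filters $P_{i,j}$ with $\Delta(i,j)$ at the top and only modules $\Delta(k,l)$ with $l<j$ below. Also $[\Delta(i,j):L_{i,j}]=1$, since $e_j\Delta(i,j)=L_i$ is a simple $A$-module. This reproves that $R$ is quasihereditary.
\end{rem}

\subsection{Proof of Theorem A}

\begin{thmA}
If all $P_i$ and all $Q_i$ are rigid of Loewy length $L$, then $\mathcal{R}(R_A)\cong(R_{A\op})\op\cong S_A$.
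\end{thmA}

\begin{proof}
The indecomposable projective $A\op$-modules are the $DQ_i$, and they are rigid of Loewy length $L$ because $D$ exchanges radical and socle series. So Theorem~B applies to $A\op$ as well as to $A$. Put $R^\circ=R_{A\op}$, and mark everything attached to this algebra with a circle. By Lemma~\ref{lem:dual}, the composite
\[
\DD\colon\ \FD\xrightarrow{\ F^{-1}\ }\Fl(A)\xrightarrow{\ D\ }\Fl(A\op)\xrightarrow{\ F^\circ\ }\FDo
\]
is a duality which preserves short exact sequences in both directions. It therefore matches the relatively injective modules in $\FD$ with the relatively projective modules in $\FDo$.

By Theorem~\ref{thm:ringel}, the former are the modules in $\add T$. The latter are the projective $R^\circ$-modules. Indeed, $\FDo=\mathcal{X}^\circ$ contains the projectives and is visibly closed under submodules. So for a relatively projective $X$, a projective cover gives a sequence $0\to Y\to P\to X\to0$ in $\FDo$, and this splits.

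Hence $\add\DD T=\add R^\circ$. Both $T$ and $R^\circ$ are basic, so $\DD T\cong R^\circ$. As $\DD$ is contravariant and fully faithful,
\[
\mathcal{R}(R_A)=\End_{R_A}(T)\op\cong\End_{R^\circ}(R^\circ)\cong(R^\circ)\op .
\]
The isomorphism $(R^\circ)\op\cong S_A$ was noted in Section~\ref{sec:background}.
\end{proof}

\section{Tilting modules and multiplicities}\label{sec:tilting}

The proof did not require us to know the tilting modules, but we can now write them down. We label the simple $A\op$-modules as $DL_1,\dots,DL_n$, and put $\Soc_t=0$ for $t\le0$.

\begin{cor}\label{cor:tilting}
Under the hypotheses of Theorem~A, we have $\DD T(i,j)\cong P^\circ_{i,L+1-j}$ and $T(i,j)\cong FM$, where $M$ is the flag with terms $M_r=\Soc_{r+1-j}Q_i$.
\end{cor}

\begin{proof}
Put $m=L+1-j$ and $P=DQ_i$. By Remark~\ref{rem:proj}, $P^\circ_{i,m}\cong F^\circ N$, where $N_r=\Rad^{m-r}P/\Rad^mP$ for $r\le m$ and $N_r=N_m$ for $r\ge m$. The dual flag has $r$th term $0$ for $r<j$, and
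\[
D(N/N_{L-r})=D(P/\Rad^{r+1-j}P)\cong\Soc_{r+1-j}Q_i
\]
for $r\ge j$. So $DN\cong M$, and $\DD FM\cong P^\circ_{i,m}$. Thus $FM$ is an indecomposable module in $\add T$. Since $M_{j-1}=0$ and $M_j=L_i$, the sequences \eqref{eq:layers} show that $FM$ contains $\Delta(i,j)$ with quotient filtered by modules $\Delta(k,l)$, $l>j$. By Theorem~\ref{thm:ringel}, $FM\cong T(i,j)$.
\end{proof}

\begin{rem}
By Corollary~\ref{cor:tilting}, the isomorphism in Theorem~A acts on labels by $(i,j)\mapsto(i,L+1-j)$. This bijection reverses $\unlhd$, so the isomorphism is one of quasihereditary algebras. Applying \eqref{eq:layers} to the flag $M$ also gives the multiplicities
\[
\bigl(T(i,j):\Delta(k,j+t-1)\bigr)=[\Soc_tQ_i/\Soc_{t-1}Q_i:L_k]\qquad(1\le t\le L+1-j).
\]
These were found by Conde and Erdmann, assuming only the hypothesis on the projectives, as the main step of their proof (\cite[\S3.2]{CE}).
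\end{rem}

\end{document}
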